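\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\g{\mathfrak g}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{\mathcal A}
\def\U{{\bf U}}
\def\1{{\bf 1}}
\def\al{\alpha}
\def\de{\delta}
\def\ga{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\eps{\varepsilon}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Surjectivity for Affine $G_2$ Centralizer Algebras]
{A Short Proof of Surjectivity for\\ Affine $G_2$ Centralizer Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the 7-dimensional simple module of $\U=U_q\g(G_2)$, and let $V_\la$ be any finite-dimensional simple module. We give a short proof of the theorem of Martirosyan and Wenzl that affine braids span $\End_\U(V_\la\otimes V^{\otimes n})$.
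\end{abstract}
\maketitle

In quantum Schur-Weyl duality, $R$-matrices account for all intertwiners of a tensor power of the vector representation \cite{Ji}. Lehrer and Zhang \cite{LZ} proved the same for the 7-dimensional representation $V$ of $\U=U_q\g(G_2)$, and Morrison \cite{Ms} gave another proof based on Kuperberg's spider \cite{Ku}. Martirosyan and Wenzl \cite{MW1} then obtained the affine version: for every dominant integral weight $\la$ and every $n$, the image of the affine braid group $AB_n$ generates $\End_\U(V_\la\otimes V^{\otimes n})$. They argue by induction on $n$, treating the old, recent and new parts of the tensor product separately, and their main tool is an analysis of representations of $AB_2$. That method was developed further in \cite{MW2} and \cite{MW3}.

The purpose of this paper is to give a simpler proof of their result, see Theorem \ref{main}. As in \cite{LR}, \cite{W} and \cite{MW1}, we work with a basis labeled by paths and look for enough nonzero matrix entries. However, we look for them in the map $V\otimes V\to V$ rather than in the $R$-matrix. The entries of this map are attached to triangles in the weight lattice. Every nondegenerate one of these triangles has a side parallel to the highest weight of $V$, and this lets us read off its entry from the leading term of a highest weight vector. It then remains to connect any two paths by local moves. We do this in the full weight lattice, where steps commute, and fold the result into the dominant chamber. We do not assume the case $\la=0$ or any lemma of \cite{MW1}.

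The first section sets up path bases and reduces the theorem to two statements about paths. These are proved for $G_2$ in the second section. The last section compares the proof with earlier work and gives the sources of its ingredients.

\section{Quantum groups}

\subsection{Paths}\label{paths}
The ground field is $\Q(q)$, or $\C$ with $q\neq 0$ not a root of unity. We use the coproduct
$$\Delta(E_i)=E_i\otimes 1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$$
of $\U$. Modules are finite-dimensional and of type 1. They form a semisimple braided tensor category with duals, whose simple objects $V_\la$ have the same characters as for the Lie algebra (see \cite{Ja}, \cite{APW}). Fix highest weight vectors $v_\la\in V_\la$.

In this section we need only three properties of $V$: it is self-dual, its weight spaces are one-dimensional, and its set of weights $\Omega$ is totally ordered by dominance. Let $\theta$ be its highest weight and let $(x_\om)_{\om\in\Omega}$ be a weight basis. We write $1_k$ for the identity of $V^{\otimes k}$. For dominant weights $\de,\mu$ we write $\de\sim\mu$ if $V_\mu\subset V_\de\otimes V$. This relation is symmetric because $V$ is self-dual.

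\begin{lemma}\label{leading}
If $\de\sim\mu$, then $\mu-\de\in\Omega$, and $\Hom_\U(V_\mu,V_\de\otimes V)$ is spanned by a map $\iota_{\de\mu}$ with
$$\iota_{\de\mu}(v_\mu)\ \in\ v_\de\otimes x_{\mu-\de}+\sum_{\om>\mu-\de}V_\de\otimes x_\om .$$
\end{lemma}

\begin{proof}
Let $w=\sum u_\om\otimes x_\om\neq 0$ be a highest weight vector of weight $\mu$, and take the smallest $\om$ with $u_\om\neq 0$. The coefficient of $x_\om$ in $E_iw=0$ is $E_iu_\om$. So $u_\om$ is a nonzero multiple of $v_\de$, and $\om=\mu-\de$. Since this holds for every such $w$, any two of them are proportional.
\end{proof}

A {\it path} of length $n$ is a sequence $t=(t(0),\dots,t(n))$ of dominant weights with $t(i-1)\sim t(i)$ for all $i$. We identify it with the embedding
$$\iota_t=(\iota_{t(0)t(1)}\otimes 1_{n-1})(\iota_{t(1)t(2)}\otimes 1_{n-2})\cdots\iota_{t(n-1)t(n)}:\ V_{t(n)}\to V_{t(0)}\otimes V^{\otimes n}.$$
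Decomposing one tensor factor at a time, we see that the paths of length $n$ from $\la$ to $\nu$ form a basis of $\Hom_\U(V_\nu,V_\la\otimes V^{\otimes n})$. Hence $\End_\U(V_\la\otimes V^{\otimes n})$ has a basis of matrix units $p_{st}$, indexed by pairs of paths of length $n$ which start at $\la$ and have the same endpoint. Here $p_{st}$ sends $t$ to $s$ and all other paths to 0.

A $\U$-map $f:V^{\otimes k}\to V^{\otimes l}$ acts on paths of length $k$ by $\iota_t\mapsto(1\otimes f)\iota_t$. The result is a linear combination of paths of length $l$ with the same endpoints as $t$. This action is {\it local}: the map $1_i\otimes f\otimes 1_j$ applies $f$ to the segment $(t(i),\dots,t(i+k))$ of a path $t$ and keeps the rest. Indeed, if $t$ consists of segments $r,s,u$ of lengths $i,k,j$, then
$$(1_{V_{t(0)}}\otimes 1_i\otimes f\otimes 1_j)\,\iota_t=(\iota_r\otimes 1_{l+j})\,\big((1\otimes f)\iota_s\otimes 1_j\big)\,\iota_u .$$

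\subsection{Affine braids}
Let $R_{M,N}:M\otimes N\to N\otimes M$ be the braiding. The generators $\tau,\sigma_1,\dots,\sigma_{n-1}$ of $AB_n$ act on $V_\la\otimes V^{\otimes n}$ by
$$\tau=R_{V,V_\la}R_{V_\la,V}\otimes 1_{n-1},\qquad \sigma_i=1_{V_\la}\otimes 1_{i-1}\otimes R_{V,V}\otimes 1_{n-i-1}.$$
Let $\rho$ be the Weyl vector, and put $c_\mu=(\mu+2\rho,\mu)$, where $(\theta,\theta)=2$. Drinfeld's formula (\cite{Dr}, see also \cite{LR}) states that
\begin{equation}\label{drinfeld}
R_{V,V_\de}R_{V_\de,V}\ \text{ acts on }\ V_\mu\subset V_\de\otimes V\ \text{ as the scalar }\ q^{c_\mu-c_\de-c_\theta}.
\end{equation}
The Jucys-Murphy elements are defined by $X_1=\tau$ and $X_{k+1}=\sigma_kX_k\sigma_k$. Let $\A_n$ be the subalgebra of $\End_\U(V_\la\otimes V^{\otimes n})$ generated by $X_1,\dots,X_n$ and $\sigma_1^2,\dots,\sigma_{n-1}^2$.

\begin{lemma}\label{JM}
The algebra $\A_n$ contains all the idempotents $p_{tt}$. It also contains $f_i=1_{V_\la}\otimes 1_{i-1}\otimes f\otimes 1_{n-i-1}$ for all $f\in\End_\U(V^{\otimes 2})$ and $1\leq i<n$.
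\end{lemma}

\begin{proof}
For fixed $\de$, the weights $\mu\sim\de$ are totally ordered. If $\mu<\mu'$ are two of them, then $c_{\mu'}-c_\mu=(\mu'-\mu,\mu'+\mu+2\rho)>0$. So the scalars in (\ref{drinfeld}) are distinct. For $\de=\theta$ this shows that every $f$ is a polynomial in $R_{V,V}^2$, whence $f_i\in\A_n$.

The braiding axioms give $X_k=R_{V,M}R_{M,V}\otimes 1_{n-k}$ with $M=V_\la\otimes V^{\otimes k-1}$. By naturality, $X_k$ multiplies a path $t$ by $q^{c_{t(k)}-c_{t(k-1)}-c_\theta}$. Two paths which first differ at the index $k$ therefore have different eigenvalues for $X_k$. By interpolation, each $p_{tt}$ is a polynomial in $X_1,\dots,X_n$.
\end{proof}

\subsection{A criterion for surjectivity}
Call two paths $(\de,\mu,\nu)$ and $(\de,\mu',\nu)$ {\it linked} by $f\in\End_\U(V^{\otimes 2})$ if each has a nonzero coefficient in the image of the other under $f$. A {\it flip} changes one vertex of a path, other than its two endpoints.

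\begin{lemma}\label{criterion}
We have $\A_n=\End_\U(V_\la\otimes V^{\otimes n})$ if the following conditions hold.

(a) Any two paths of length 2 with the same endpoints are joined by a chain of linked paths.

(b) Any two paths of length $n$ with the same endpoints are joined by a chain of paths, each obtained from the previous one by a flip.
\end{lemma}

\begin{proof}
Write $s\approx t$ if $p_{st}$ and $p_{ts}$ lie in $\A_n$. This is an equivalence relation, as $p_{tt}\in\A_n$ and $p_{rs}p_{st}=p_{rt}$. Suppose that $s$ and $t$ differ only at the index $i$, and that their segments from $i-1$ to $i+1$ are linked by $f$. By locality, $p_{ss}f_ip_{tt}$ and $p_{tt}f_ip_{ss}$ are nonzero multiples of $p_{st}$ and $p_{ts}$, so $s\approx t$ by Lemma \ref{JM}. Now (a) gives $s\approx t$ for every flip, and (b) gives $s\approx t$ whenever $s$ and $t$ have the same endpoints.
\end{proof}

\section{The case $G_2$}

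\subsection{Weights}
We use the coordinates of \cite{MW1}. The weight lattice is $L=\{\ga\in\Z^3:\ga_1+\ga_2+\ga_3=0\}$, the simple roots are $\al_1=(1,-1,0)$ and $\al_2=(-1,2,-1)$, and $\ga$ is dominant if $\ga_1\geq\ga_2\geq 0$. We have $\theta=(1,0,-1)$, and
$$\Omega=\{\ga\in L:\ |\ga_i|\leq 1\text{ for all }i\}$$
consists of 0 and the regular hexagon of short roots. It is ordered as
\begin{equation}\label{chain}
-\theta\ <\ \al_1-\theta\ <\ -\al_1\ <\ 0\ <\ \al_1\ <\ \theta-\al_1\ <\ \theta,
\end{equation}
and consecutive terms differ by simple roots. We say that a dominant weight $\de$ is {\it on the wall} if $\de_1=\de_2$. If it is off the wall, both $\de+\theta$ and $\de-\theta$ are dominant. The following tensor product rule is classical.

\begin{lemma}\label{rule}
Distinct dominant weights satisfy $\de\sim\mu$ if and only if $\mu-\de$ is a short root. We have $\de\sim\de$ if and only if $\de$ is off the wall.
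\end{lemma}

\begin{proof}
By Weyl's formula, $V_\de\otimes V$ has character $\sum_{\om\in\Omega}\chi(\de+\om)$, where $\chi(\ga)$ denotes Weyl's quotient of alternating sums. It vanishes if $\ga_2=-1$ or $\ga_1-\ga_2=-1$. The only other way for $\de+\om$ to be nondominant is that $\de$ is on the wall and $\om=-\al_1$. In this case $\chi(\de-\al_1)=-\chi(\de)$.
\end{proof}

In particular, there is a surjective $\U$-map $d:V\otimes V\to V$, unique up to a scalar.

\begin{lemma}\label{product}
Let $\om\in\Omega$. If $\om+\theta\in\Omega$, then $d(x_\om\otimes x_\theta)\neq 0$. If $\om-\theta\in\Omega$, then $d(x_{-\theta}\otimes x_\om)\neq 0$.
\end{lemma}

\begin{proof}
As $V$ is simple, suitable $E_i$ and $F_i$ move each basis vector one step up or down the chain (\ref{chain}), up to nonzero scalars. Moreover,
$$E_i(y\otimes x_\theta)=E_iy\otimes x_\theta,\qquad F_i(x_{-\theta}\otimes y)=x_{-\theta}\otimes F_iy\qquad(y\in V).$$
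So the submodule generated by $x_{-\theta}\otimes x_\theta$ contains $V\otimes x_\theta$. Applying the $F_i$, we see by descending induction that it contains every $V\otimes x_\ga$. Hence $d(x_{-\theta}\otimes x_\theta)$ is a nonzero multiple of $x_0$.

If $\om+\theta\in\Omega$, then $\om+\theta\geq 0$, so some monomial $u$ in the $E_i$ takes $x_0$ to a nonzero multiple of $x_{\om+\theta}$. Then $d(ux_{-\theta}\otimes x_\theta)=u\,d(x_{-\theta}\otimes x_\theta)\neq 0$, and $ux_{-\theta}$ is a multiple of $x_\om$. The second claim follows in the same way with a monomial in the $F_i$.
\end{proof}

\subsection{Triangles}
By self-duality there are $\U$-maps $\eps:V\otimes V\to\1$ and $\eta:\1\to V\otimes V$ with $(\eps\otimes 1)(1\otimes\eta)=1_V$, where $\1$ is the trivial module. A {\it triangle} is a triple $(\de,\mu,\nu)$ with $\de\sim\mu\sim\nu\sim\de$; its vertices need not be distinct. The actions of $\eta$, $\eps$ and $d$ on paths define scalars by
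\begin{align*}
\eta:\quad &(\de)\ \mapsto\ \textstyle\sum_{\mu\sim\de}\eta_{\de\mu}\,(\de,\mu,\de),\\
\eps:\quad &(\de,\mu,\de)\ \mapsto\ \eps_{\de\mu}\,(\de),\\
d:\quad &(\de,\mu,\nu)\ \mapsto\ d_{\de\mu\nu}\,(\de,\nu)\qquad\text{if }(\de,\mu,\nu)\text{ is a triangle}.
\end{align*}
All other paths of length 2 are sent to 0 by $\eps$ and by $d$ respectively.

Call a triangle {\it good} if two of its vertices differ by $\theta$. This does not depend on the order of the vertices. {\it A triangle with three distinct vertices is always good}: it is equilateral, so its sides have all three directions of the short roots.

\begin{proposition}\label{triangles}
All $\eps_{\de\mu}$ and $\eta_{\de\mu}$ are nonzero, and $d_{\de\mu\nu}\neq 0$ for every good triangle.
\end{proposition}

\begin{proof}
Applying $(\eps\otimes 1)(1\otimes\eta)=1_V$ to the path $(\de,\mu)$ gives $\eps_{\de\mu}\eta_{\mu\de}=1$. This proves the first claim.

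The maps $\eps(d\otimes 1)$ and $\eps(1\otimes d)$ are nonzero elements of the one-dimensional space $\Hom_\U(V^{\otimes 3},\1)\cong\Hom_\U(V^{\otimes 2},V)$. On the path $(\de,\mu,\nu,\de)$ they have the coefficients $d_{\de\mu\nu}\eps_{\de\nu}$ and $d_{\mu\nu\de}\eps_{\de\mu}$. Hence $d_{\de\mu\nu}\neq 0$ if and only if $d_{\mu\nu\de}\neq 0$. In a good triangle, one of $\mu-\de$, $\nu-\mu$, $\de-\nu$ equals $\pm\theta$. After a cyclic permutation we may therefore assume that
\begin{equation}\label{extreme}
\mu-\de=-\theta\qquad\text{or}\qquad\nu-\mu=\theta .
\end{equation}

Let $\varphi$ be the functional on $V_\de$ which is 1 on $v_\de$ and 0 on the other weight spaces. Using Lemma \ref{leading} twice and comparing weights, we get
$$(\varphi\otimes 1_2)(\iota_{\de\mu}\otimes 1)\iota_{\mu\nu}(v_\nu)=x_{\mu-\de}\otimes x_{\nu-\mu}+z,$$
where $z$ is a linear combination of vectors $x_{\om'}\otimes x_\om$ with $\om'<\mu-\de$ and $\om>\nu-\mu$. By (\ref{extreme}) there are no such vectors, so $z=0$. Applying $d$ to both sides gives
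$$d_{\de\mu\nu}\,x_{\nu-\de}=d(x_{\mu-\de}\otimes x_{\nu-\mu}),$$
which is nonzero by Lemma \ref{product}.
\end{proof}

\subsection{Paths of length 2}
Consider the following elements of $\End_\U(V^{\otimes 2})$:
$$Q=\eta\,\eps,\qquad I=(1\otimes d)(\eta\otimes 1)\,d,\qquad H=(d\otimes d)(1\otimes\eta\otimes 1).$$
By locality, each of them can take a path $(\de,\mu,\nu)$ to a path $(\de,\mu',\nu)$ in at most one way. So each matrix entry is a single product:
$$\begin{array}{c|c|l|l}
\text{map}&\text{condition}&\text{intermediate paths}&\text{entry}\\ \hline
Q&\de=\nu&(\de)&\eps_{\de\mu}\,\eta_{\de\mu'}\\
I&\de\sim\nu&(\de,\nu),\ (\de,\mu',\de,\nu)&d_{\de\mu\nu}\,\eta_{\de\mu'}\,d_{\mu'\de\nu}\\
H&\mu\sim\mu'&(\de,\mu,\mu',\mu,\nu)&\eta_{\mu\mu'}\,d_{\de\mu\mu'}\,d_{\mu'\mu\nu}
\end{array}$$
Proposition \ref{triangles} now shows that the two paths are linked by $Q$ if $\de=\nu$, by $I$ if $(\de,\mu,\nu)$ and $(\de,\mu',\nu)$ are good triangles, and by $H$ if $(\de,\mu,\mu')$ and $(\nu,\mu,\mu')$ are good triangles. In the last two cases, a diagonal cuts the quadrilateral formed by the two paths into good triangles.

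\begin{lemma}\label{links}
Condition (a) of Lemma \ref{criterion} holds.
\end{lemma}

\begin{proof}
Fix the endpoints $\de,\nu$, and name each path by its middle vertex. If $\de=\nu$, then $Q$ links all paths. If $\nu-\de$ is twice a short root, there is at most one path. Otherwise $\nu-\de$ is a root, and $\nu-\de=\beta+\beta'$ for a unique unordered pair of short roots.

{\it Case 1: $\nu-\de$ is long.} The only possible middle vertices are $\de+\beta$ and $\de+\beta'$. They differ by a short root. If both occur, they are linked by $H$, since each of the two triangles has distinct vertices.

{\it Case 2: $\nu-\de$ is short.} The possible middle vertices are $\de$, $\nu$, $\de+\beta$ and $\de+\beta'=\nu-\beta$. If $\nu-\de=\pm\theta$, then $I$ links all paths. If not, one of $\beta,\beta'$ equals $\pm\theta$, say $\beta$. The map $I$ still links $\de+\beta$ and $\nu-\beta$ if both occur. If $\de$ occurs, then $\de$ is off the wall, so $\de+\beta$ is dominant and occurs too. These two vertices differ by $\theta$, so $H$ links them. For the same reason, if $\nu$ occurs, then $\nu-\beta$ occurs and $H$ links it to $\nu$.
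\end{proof}

\subsection{Folding}
The second condition is purely combinatorial.

\begin{lemma}\label{flips}
Condition (b) of Lemma \ref{criterion} holds.
\end{lemma}

\begin{proof}
We may assume $n\geq 2$. Fix the endpoints $\la,\nu$. Call two points of $L$ {\it close} if their difference lies in $\Omega$, that is, has maximum norm at most 1. A {\it walk} is a sequence $\la=t(0),\dots,t(n)=\nu$ in $L$ whose consecutive terms are close. By Lemma \ref{rule}, the paths are the walks with dominant vertices which never take a zero step on the wall.

{\it Step 1: Any two walks are joined by flips through walks.} A flip replaces two consecutive steps by any two with the same sum. So we can permute the steps freely, and we can replace two nonzero steps at an angle of $120^\circ$ or $180^\circ$ by their sum and 0. The latter move lowers the number of nonzero steps. We thus reach a walk whose nonzero steps are $k\geq 0$ copies of $\beta$ and $l\geq 0$ copies of $\beta'$, for two short roots at an angle of $60^\circ$. The six cones spanned by such pairs overlap only in their boundaries. Hence $\nu-\la=k\beta+l\beta'$ determines the steps of this walk up to order.

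{\it Step 2: From walks to paths.} For $\ga\in L$, let $a\leq b\leq a+b$ be the absolute values of its coordinates, and put $\bar\ga=(b,a,-a-b)$. This weight is dominant, and it equals $\ga$ if $\ga$ is dominant. Neither taking absolute values nor sorting increases distances in the maximum norm. So applying this map to each vertex turns a walk $t$ into a walk $\bar t$ with dominant vertices.

Next we move each dominant weight $\mu$ to a dominant weight $\mu^*$ off the wall. Put $0^*=\theta$, put $\mu^*=\mu+\al_1$ if $\mu\neq 0$ is on the wall, and put $\mu^*=\mu$ otherwise. Every dominant weight $\mu+\om$ close to $\mu$ is also close to $\mu^*$. Indeed, $\om\in\{0,\theta,\al_1,\al_1-\theta\}$ if $\mu$ is on the wall, and $\om\in\{0,\theta\}$ if $\mu=0$. We can therefore replace the interior vertices $\mu$ of $\bar t$ by $\mu^*$, one at a time, and have a walk at every stage. The final walk $t^*$ is a path, because each of its steps has an end off the wall. If $t$ is itself a path, then $\bar t=t$ and every stage is a path, so $t$ is joined to $t^*$ by flips through paths.

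Given two paths $s$ and $t$, take a chain of walks $s=t_0,\dots,t_m=t$ as in Step 1. Consecutive terms of $t_0^*,\dots,t_m^*$ are paths which differ in at most one vertex. This joins $s^*$ to $t^*$, and hence $s$ to $t$.
\end{proof}

\subsection{Surjectivity}
We now obtain the result of Martirosyan and Wenzl.

\begin{theorem}\label{main}
Let $\U=U_q\g(G_2)$, with ground field as in Section \ref{paths}, and let $V$ be its 7-dimensional simple module. For every dominant integral weight $\la$ and every $n\geq 1$, the algebra $\End_\U(V_\la\otimes V^{\otimes n})$ is generated by the image of $AB_n$. It is already generated by the braids $X_1,\dots,X_n,\sigma_1^2,\dots,\sigma_{n-1}^2$.
\end{theorem}

\begin{proof}
Lemmas \ref{links} and \ref{flips} verify the two conditions of Lemma \ref{criterion}.
\end{proof}

\section{General discussion}

(a) The first section follows known lines. Path bases and Jucys-Murphy elements are used in this way in \cite{LR}, \cite{W}, \cite{OR} and \cite{MW1}, and Lemma \ref{criterion} is a non-inductive variant of the generation lemma in \cite[Section 1.2]{MW1}. Modules whose weights have multiplicity one and are totally ordered are the strongly multiplicity free modules of \cite{LZ}. The separation of Casimir eigenvalues in Lemma \ref{JM} is their basic property, see also \cite{SZ}.

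(b) The maps $Q$, $I$ and $H$ are basic webs of Kuperberg \cite{Ku}, and they also drive Morrison's proof \cite{Ms}. We need neither the relations of the $G_2$ spider nor the theorem that webs span all intertwiners. The scalars $d_{\de\mu\nu}$ are analogues of Ocneanu's cells; see \cite{EP} for $SU(3)$ and \cite{Hi} for related constructions in type $G_2$. The leading term formula in the proof of Proposition \ref{triangles} is the triangularity of the fusion operator of Etingof and Varchenko \cite{EV}. The nonvanishing of the entries of $Q$ is well known, and it underlies the treatment of the old part in \cite[Prop.~4.10]{W} and \cite{MW1}.

(c) The simplification comes from two steps, which we have not found in earlier proofs. The first is to rotate a triangle into the position (\ref{extreme}), where the leading term is the only term. Together with Lemma \ref{links}, this replaces the study in \cite{MW1} of representations of $AB_2$ with two or three eigenvalues, their normalization, and the case-by-case check that certain exponents differ from $\pm 1$. The second is the folding in Lemma \ref{flips}. It replaces the induction on $n$, the division into old, recent and new parts, and the determination of the first tensor power in which a given module occurs. On the other hand, the method of \cite{MW1} also yields closed formulas for matrix entries, which we do not derive here.

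\end{document}
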